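# FUNCTIONS OF SEMIMARTINGALES AND DOUBLY REFLECTED BSDES WITH JUMPS: A CONVERSE TO MEYER'S THEOREM AND UNIVERSAL ESTIMATES

Claude

*Autonomous unpublished manuscript*

A doubly reflected BSDE can only have a solution if some semimartingale lies between its barriers. In applications, the barriers are fixed functions of a factor process whose law is a modeling choice. We prove that such a semimartingale exists in every model if and only if the two functions are separated by a difference of functions which are convex in space and nondecreasing in time. In particular, in every dimension, the functions which map semimartingales to semimartingales are exactly the differences of convex functions. This converse to a theorem of Meyer was known in dimension one. The same condition characterizes the payoffs for which doubly reflected BSDEs with jumps are well posed in all models, with bound and error estimates that are uniform over models. In the last section, we show that a function which is convex in space and *nonincreasing* in time, as option prices typically are, need not preserve semimartingales. This answers a question of Lowther.

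**1. Introduction.** Since the work of Cvitanić and Karatzas [6], the solvability of a doubly reflected BSDE (R2BSDE in the sequel) has been tied to the *Mokobodski condition*, which asks for a difference of nonnegative supermartingales between the barriers. This remains so in models with jumps (Hamadène and Hassani [7]). The condition depends on the filtration and on the probability measure, and it is hard to check.

Consider a convertible bond. The contract specifies two payoff functions $\ell\le h$. The barriers are $\ell(t,X_t)$ and $h(t,X_t)$, where the dynamics of the factor process $X$ are chosen, and frequently revised, by the user. One would like to read from the contract alone whether the pricing equation is well posed. Crépey and Matoussi [5] stress that R2BSDEs, unlike equations with one barrier, admit no universal a priori estimates. They obtain estimates when one barrier is a quasi-martingale, and they verify this assumption for call payoffs by the Meyer–Tanaka formula. For a fixed model, Pham and Zhang [14] give a norm on the barriers which governs the estimates. We determine here exactly which payoffs are admissible *in every model*.

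For $\ell=h$, this is a basic question of stochastic calculus: which functions map semimartingales to semimartingales? Meyer [13] proved that convex functions on $\mathbb R^d$ do (see also [2]). For $d=1$ the converse is classical. If $f(B)$ is a semimartingale for a Brownian motion $B$, then $f$ is a difference of convex functions (Wang [17]; Çinlar, Jacod, Protter and Sharpe [3]). This approach cannot work for $d\ge2$, where no countable family of continuous test processes suffices (Remark 3.1). To our knowledge, no converse was known in that case.

We prove the converse in every dimension, with time dependence and with two barriers. The test processes are bounded martingales driven by a single real Brownian motion. We also settle a problem of Lowther [12], who asked whether $f(t,X_t)$ is always a semimartingale when $f$ is convex in $x\in\mathbb R$ and nonincreasing in $t$ (see [11] for the weaker Dirichlet property). The answer is negative, even for a martingale with bounded volatility.

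Several ingredients come from earlier work. The functions $J^0,J^1$ of Section 3 are versions, optimized over all models, of the coupled Snell envelopes of [1, 6]. Kühn and Molitor [10] relate trading at bid and ask prices to the existence of a semimartingale between them, in a fixed model. Kalton, Konyagin and Veselý [9] characterize differences of convex functions by a uniform inequality in expectation along dyadic martingales. Lowther [12] showed that his question, as a statement about all such $f$ on the line, is equivalent to a martingale inequality and to a decomposition into convex nondecreasing functions. He also reported numerical evidence for a negative answer. Our Theorem 3.1 concerns an arbitrary fixed pair $(\ell,h)$ and assumes no integrability and no uniformity over models. These are part of the conclusion.

Section 2 fixes the set-up. The characterization is proved in Section 3 (Theorem 3.1 and Corollary 3.2). Section 4 derives the bound and error estimates. In Section 5 we deduce a necessary and sufficient condition for well-posedness, identify the size of the best universal bound, and answer a question of [5] on Rao components. Section 6 discusses payoffs in finance and contains the solution of Lowther's problem (Theorem 6.1).

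**2. Set-up.** The horizon $T>0$ is finite. Filtrations satisfy the usual conditions, and semimartingales are càdlàg processes on $[0,T]$. Balls are open balls of $\mathbb R^d$.

An *elementary integral* of a real adapted càdlàg process $S$ is a sum $\sum_{k<n}H_k(S_{\tau_{k+1}}-S_{\tau_k})$, where $0=\tau_0\le\dots\le\tau_n=T$ are stopping times and $H_k$ is $\mathcal F_{\tau_k}$-measurable with $|H_k|\le1$. By the Bichteler–Dellacherie theorem ([15], Chapter III), *$S$ is a semimartingale if and only if its elementary integrals are bounded in probability*.

2.1. *Doubly reflected BSDEs.* We use the framework of [5]. The stochastic basis carries a Brownian motion $B$ and an integer-valued random measure $\mu$ on $[0,T]\times E$. The compensator of $\mu$ is $\zeta_t(e)\rho(de)\,dt$, with $\rho$ $\sigma$-finite and $\zeta$ predictable and bounded. We write $\widetilde\mu$ for the compensated measure, $|v|_t^2=\int_Ev^2\zeta_t\,d\rho$, and

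$$\|Y\|_{\mathcal S^2}^2=\mathbb E\sup_t|Y_t|^2,\qquad \|Z\|_{\mathcal H^2}^2=\mathbb E\int_0^T|Z_t|^2dt,\qquad \|V\|_{\mathcal H^2_\mu}^2=\mathbb E\int_0^T|V_t|_t^2dt .$$

The data are:

- a progressively measurable driver $g_t(y,z,v)$, which is $\Lambda$-Lipschitz for $|y|+|z|+|v|_t$, with $\|g(0,0,0)\|_{\mathcal H^2}<\infty$;
- adapted càdlàg barriers $L\le U$ in $\mathcal S^2$;
- an $\mathcal F_T$-measurable terminal condition $\xi$ with $L_T\le\xi\le U_T$.

DEFINITION 2.1. A *solution* is a quadruple $(Y,Z,V,K)$, with $Y\in\mathcal S^2$ adapted and càdlàg, $Z\in\mathcal H^2$ and $V\in\mathcal H^2_\mu$ predictable, and $K$ adapted, continuous and of finite variation with Jordan components $K^\pm\in\mathcal S^2$ null at $0$, such that

$$(\mathcal E)\qquad\begin{cases}\displaystyle Y_t=\xi+\int_t^Tg_s(Y_s,Z_s,V_s)\,ds+K_T-K_t-(M^Y_T-M^Y_t),\\[2mm] \displaystyle L\le Y\le U,\qquad \int_0^T(Y_t-L_t)\,dK_t^+=\int_0^T(U_t-Y_t)\,dK^-_t=0,\end{cases}$$

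where $M^Y=\int Z\,dB+\iint V\,d\widetilde\mu$. We put $\kappa=K_T^++K_T^-$.

The basis has the *representation property* if every square integrable martingale null at $0$ is of the form $M^Y$. We shall use the following result ([5], Propositions 5.1 and 5.2, after [7]).

PROPOSITION 2.2. *Equation $(\mathcal E)$ has at most one solution. Assume the representation property, and that $L$ and $U$ are quasi-left-continuous. Then a solution exists if and only if $L\le S^1-S^2\le U$ for some nonnegative supermartingales $S^1,S^2\in\mathcal S^2$ (Mokobodski condition).*

2.2. *Payoffs.* A *pair of payoffs* consists of Borel functions $\ell\le h$ on $[0,T)\times\mathbb R^d$ which are right-continuous in $t$ and bounded on $[0,T)\times O$ for every ball $O$. No regularity in $x$ is required. The pair is *continuous* if both functions extend continuously to $[0,T]\times\mathbb R^d$, and *autonomous* if they do not depend on $t$.

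Let $\mathcal C$ be the cone of functions $F$ on $[0,T)\times\mathbb R^d$ which are convex in $x$, nondecreasing and right-continuous in $t$, and bounded on $[0,T)\times O$ for every ball $O$. We set $F(T,\cdot)=F(T-,\cdot)$. By convexity, $F$ is locally Lipschitz in $x$, uniformly in $t$. Our condition is:

**(DC)** There exist $F,G\in\mathcal C$ such that $\ell\le F-G\le h$ on $[0,T)\times\mathbb R^d$.

**3. Semimartingales between the barriers.** Here is the main result.

THEOREM 3.1. *For a pair of payoffs, the following are equivalent:*

(i) *condition* (DC) *holds;*

(ii) *for every $\mathbb R^d$-valued semimartingale $X$, on any stochastic basis, there is a semimartingale $S$ such that, almost surely,*

$$\ell(t,X_t)\le S_t\le h(t,X_t),\qquad t\in[0,T);\tag{1}$$

(iii) *the same holds for every bounded $\mathbb R^d$-valued martingale $X$ in the filtration of a real Brownian motion $B$.*

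*If the pair is autonomous, then $F$ and $G$ can be taken independent of $t$, and it suffices in* (iii) *to consider $X=X_0+\int\sigma\,dB$ with $|\sigma|\le1$.*

Taking $\ell=h$ gives the following.

COROLLARY 3.2. (i) *Let $f:\mathbb R^d\to\mathbb R$ be Borel and locally bounded. Then $f(X)$ is a semimartingale for every semimartingale $X$ if and only if $f$ is the difference of two convex functions. Otherwise, there is a bounded martingale $X=X_0+\int\sigma\,dB$ with $|\sigma|\le1$ for which $f(X)$ is not a semimartingale.*

(ii) *Let $f$ be continuous on $[0,T]\times\mathbb R^d$. Then $f(t,X_t)$ is a semimartingale for every semimartingale $X$ if and only if $f\in\mathcal C-\mathcal C$.*

REMARK 3.1. For $d\ge2$, the test process has to depend on $f$. Indeed, let $X=X_0+M+A$ be a continuous semimartingale. Since $|x|^{-3/2}$ is locally integrable, Fubini's theorem shows that, for almost every $a\in\mathbb R^d$,

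$$\int_0^T|X_t-a|^{-3/2}\,(d\operatorname{tr}\langle M\rangle_t+|dA_t|)<\infty\quad\text{a.s.}$$

For such $a$, dominated convergence allows us to let $\varepsilon\to0$ in Itô's formula for $(|X-a|^2+\varepsilon)^{1/4}$. Hence $|X-a|^{1/2}$ is a semimartingale. The same $a$ serves for countably many $X$, although $|x-a|^{1/2}$ is not even locally Lipschitz.

3.1. *Sufficiency.* The implication (i) $\Rightarrow$ (ii) is a version of Meyer's theorem.

LEMMA 3.3. *If $F\in\mathcal C$ and $X$ is a semimartingale, then so is $F(t,X_t)$.*

PROOF. This process is adapted and càdlàg. Let $p(s,x)$ be the subgradient of least norm of $F(s,\cdot)$ at $x$. It is Borel, and bounded for bounded $x$. For $s\le t$,

$$F(t,X_t)-F(s,X_s)\ge F(s,X_t)-F(s,X_s)\ge p(s,X_s)\cdot(X_t-X_s).\tag{2}$$

Along stopping times $(\tau_k)$, we thus have $\Delta_kF=p_k\cdot\Delta_kX+r_k$ with $r_k\ge0$. Since $|\sum H_kr_k|\le\sum r_k$, we get

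$$\Big|\sum H_k\Delta_kF\Big|\le\Big|\sum H_kp_k\cdot\Delta_kX\Big|+\Big|\sum p_k\cdot\Delta_kX\Big|+|F(T,X_T)-F(0,X_0)|.$$

On $\{\sup|X|\le R\}$, the $p_k$ agree with their truncations at a level depending only on $R$. The right-hand side is therefore bounded in probability. $\square$

3.2. *Trading in finite models.* We regard $\ell$ and $h$ as the bid and ask prices of an asset. A trader holds zero or one unit of it, and also chooses the model.

DEFINITION 3.4. Let $I\subset(0,T)$ be an open interval and $O$ a ball. A *scheme in $I\times O$* consists of:

- dates $t_1<\dots<t_n$ in $I$, with $n\ge0$;
- an $O$-valued martingale $(x_k,\mathcal G_k)_{0\le k\le n}$ on a finite probability space, with $\mathcal G_0$ trivial;
-  $\mathcal G_k$-measurable positions $H_k\in\{0,1\}$, $0\le k\le n$.

Its *gain* is

$$\Pi=\sum_{k=1}^n\big[\ell(t_k,x_k)(H_k-H_{k-1})^--h(t_k,x_k)(H_k-H_{k-1})^+\big].$$

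We let $\Gamma(I,O)\in[0,\infty]$ be the supremum of $\mathbb E\Pi$ over all schemes in $I\times O$.

Conditionally on an atom of $\mathcal G_k$, the steps after $k$ again form a scheme. Hence, if $|\ell|,|h|\le m$ on $[0,T)\times O$, then

$$\Gamma((a,c),O)\le\Gamma((a,b),O)+m+\Gamma((b,c),O),\qquad a\le b\le c.\tag{3}$$

Moreover, if $\ell(t_k,x_k)\le s_k\le h(t_k,x_k)$ for all $k$, then summation by parts gives

$$\Pi\le\sum_{k=1}^ns_k(H_{k-1}-H_k)\le2\max_k|s_k|+\sum_{k=1}^{n-1}H_k(s_{k+1}-s_k).\tag{4}$$

LEMMA 3.5. (i) *Suppose that $\Gamma:=\Gamma((0,T),O)<\infty$. Then there are $F,G:[0,T)\times O\to[-\Gamma,0]$, convex in $x$, nondecreasing and right-continuous in $t$, with $\ell\le F-G\le h$.*

(ii) *If every point of $\mathbb R^d$ lies in such a ball $O$, then* (DC) *holds.*

PROOF. (i) For $i\in\{0,1\}$, let $J^i(t,x)\in[0,\Gamma]$ be the supremum of $\mathbb E\Pi$ over schemes in $(t,T)\times O$ with $x_0=x$ and $H_0=i$. It is nonincreasing in $t$. It is right-continuous in $t$ because a scheme has finitely many dates.

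It is also concave in $x$. Take two schemes starting from $(x,i)$ and $(x',i)$. By inserting idle steps, we may assume that they have the same nonempty set of dates. Choose between them by a coin of bias $\lambda$, revealed at the first date. This gives a scheme starting from $(\lambda x+(1-\lambda)x',i)$, whose mean gain is the corresponding average.

For $s<t$, one may wait at $x$ until $t$, trade at that date, and then follow any scheme. Thus

$$J^1(s,x)\ge\ell(t,x)+J^0(t,x),\qquad J^0(s,x)\ge-h(t,x)+J^1(t,x).$$

Letting $t\downarrow s$ gives $\ell\le J^1-J^0\le h$. Take $F=-J^0$ and $G=-J^1$.

(ii) We patch the local decompositions, in the spirit of Hartman [8]. Let $(\chi_j)$ be a locally finite smooth partition of unity, with $\chi_j\ge0$ compactly supported in a ball on which (i) provides $F_j,G_j$. In the sense of distributions in $x$,

$$D^2(\chi_jF_j)\ge D\chi_j\otimes DF_j+DF_j\otimes D\chi_j+F_jD^2\chi_j .$$

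The right-hand side is bounded, uniformly in $t$, and the same is true with $G_j$. Let $\theta$ be smooth, convex and increasing, with $\theta'$ large enough on each bounded interval. Since $D^2[\theta(|x|^2)]\ge2\theta'(|x|^2)\,\mathrm{Id}$, the functions

$$F=\theta(|x|^2)+\sum_j\chi_jF_j,\qquad G=\theta(|x|^2)+\sum_j\chi_jG_j$$

belong to $\mathcal C$. At each point, $F-G$ is a convex combination of numbers in $[\ell,h]$. $\square$

A large mean gain might come from events of tiny probability. The next lemma shows that one can avoid this by restarting the scheme from a suitable state.

LEMMA 3.6. *If $\Gamma(I,O)=\infty$, then for every $R>0$ there is a scheme in $I\times O$ with $\mathbb P(\Pi>R)>1/2$.*

PROOF. Suppose not. Let $\Pi^*\ge0$ be the maximum of the partial sums of a gain $\Pi$. One may stop trading as soon as a partial sum exceeds $R$, so $\mathbb P(\Pi^*>R)\le1/2$ for every scheme.

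When the partial sums first exceed a level $c\ge0$, they are at most $c+m$. Conditioning at that step yields

$$\mathbb P(\Pi^*>c+m+R)\le\tfrac12\mathbb P(\Pi^*>c).$$

Hence $\mathbb P(\Pi^*>j(m+R))\le2^{-j}$ for $j\ge0$, and $\Gamma(I,O)\le2(m+R)$, a contradiction. $\square$

We use two standard ways of realizing a finite martingale $(x_k,\mathcal G_k)$ by means of a real Brownian motion.

(E1) *At prescribed dates $t_0<\dots<t_n$.* Use $B_{t_k}-B_{t_{k-1}}$ to draw the atom of $\mathcal G_k$ inside the current atom of $\mathcal G_{k-1}$, with the right conditional probabilities. The continuous martingale $\mathbb E[x_n|\mathcal F_t]$ equals $x_0$ before $t_0$, $x_k$ at $t_k$, and $x_n$ after $t_n$.

(E2) *With volatility at most one.* Refine the filtration so that each step splits an atom in two. A split with probabilities $p,1-p$ has increments $(1-p)v,-pv$ for some $v\in\mathbb R^d$. Put $\eta=|v|$ if $v\ne0$, and take $\eta>0$ as small as desired otherwise. Run $dX=(v/\eta)\,dB$ until the increment of $B$ leaves $(-p\eta,(1-p)\eta)$. This realizes the split in mean time $p(1-p)\eta^2$. The $x_k$ are thus reached at stopping times, and the mean total duration is arbitrarily close to $\mathbb E|x_n-x_0|^2$.

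In both cases the process stays in the convex hull of the values of $x_n$.

3.3. *Proof of Theorem* 3.1. Lemma 3.3 gives (i) $\Rightarrow$ (ii), and (ii) $\Rightarrow$ (iii) is clear. Assume that (DC) fails. We construct a martingale which violates (iii).

*Step 1: Localization.* By Lemma 3.5(ii), there is $a\in\mathbb R^d$ such that $\Gamma((0,T),O_\delta)=\infty$ for all $\delta>0$, where $O_\delta$ is the ball of center $a$ and radius $\delta$. By (3), for each $k$ there is an interval $I_k$ of length at most $1/k$ with $\Gamma(I_k,O_{1/k})=\infty$. Let $t^*\in[0,T]$ be an accumulation point of these intervals. By (3) again and by monotonicity, we have

$$\Gamma(I^\delta,O_\delta)=\infty\qquad\text{for all small }\delta>0,\tag{5}$$

either with $I^\delta=(t^*-\delta,t^*)$ throughout or with $I^\delta=(t^*,t^*+\delta)$ throughout.

*Step 2: Schemes which start and end at $a$.* For $j\ge1$, let $\varepsilon_j=2^{-j-4}$ and $\delta_j\le2^{-j}\varepsilon_j$. Lemma 3.6 gives a scheme in $I^{\delta_j}\times O_{\delta_j}$ whose gain exceeds $j$ with probability greater than $1/2$. We add two steps without trading, at dates in $I^{\delta_j}$.

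- At the beginning, the state moves from $a$ to $x_0$ or to $2a-x_0$, with equal probabilities. In the second case it stays idle while the scheme would run.
- At the end, the state moves from its current value $x$ to $a$ with probability $1-\varepsilon_j$, and to $a+(x-a)/\varepsilon_j$ otherwise.

The new martingale starts at $a$, stays within $2^{-j}$ of $a$, and ends at $a$ with probability at least $1-\varepsilon_j$. Its gain $\Pi_j$ satisfies $\mathbb P(\Pi_j>j)>1/4$.

*Step 3: Superposition.* The dates of the $j$th scheme, together with a starting date, lie in a compact subinterval of $I^{\delta_j}$. Choosing the $\delta_j$ inductively, we can make these intervals disjoint. Realize the $j$th martingale by (E1) as $a+X^j$, and put

$$X=a+\sum_{j\ge1}X^j .$$

The series converges uniformly, so $X$ is a bounded continuous martingale.

Let $\Omega_0$ be the event that $X^j_T=0$ for all $j$. Then $\mathbb P(\Omega_0)\ge15/16$. On $\Omega_0$, the process $X$ coincides with the state of the $j$th scheme at each date of that scheme.

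Suppose that a semimartingale $S$ satisfies (1). By (4), there are elementary integrals $\mathcal I_j$ of $S$ such that $\Pi_j\le2\sup_t|S_t|+\mathcal I_j$ on $\Omega_0$. Consequently,

$$\mathbb P\Big(2\sup_t|S_t|+\mathcal I_j>j\Big)\ge\frac14-\frac1{16}\qquad\text{for all }j.\tag{6}$$

This contradicts the boundedness in probability of the $\mathcal I_j$.

*Step 4: The autonomous case.* If (DC) holds, use $F(0,\cdot)$ and $G(0,\cdot)$. If it fails, the dates no longer affect the gains. Realize the $j$th martingale by (E2) during $[T(1-2^{1-j}),T(1-2^{-j})]$, and freeze it at the end of this interval if it has not finished. Then $|\sigma|\le1$.

The mean duration can be made less than $2(\delta_j/\varepsilon_j)^2$. So for small $\delta_j$, the probability of not finishing is at most $\varepsilon_j$. Step 3 applies with stopping times as trading dates, and gives (6) with $1/4-1/8$ on the right. $\square$

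**4. A priori bound and error estimates.** We first bound the total variation of $K$ pathwise. In contrast with [5], Lemma 3.1, neither barrier has to be a semimartingale. Estimates in terms of a process between the barriers are known in the Brownian case (see [14]). The point here is to obtain constants which do not depend on the model.

LEMMA 4.1. *Let $(Y,Z,V,K)$ solve $(\mathcal E)$, and let $S$ be a semimartingale with $L\le S\le U$ on $[0,T)$. There is a predictable process $\gamma$ with values in $\{-1,1\}$ such that*

$$\kappa\le|\xi-S_T|+\int_0^T\gamma_t\big(g_t(Y_t,Z_t,V_t)\,dt-dM^Y_t+dS_t\big).\tag{7}$$

PROOF. Let $R=Y-S$. Let $P$ be a predictable set which carries $dK^+$ and whose complement carries $dK^-$. Put $\gamma=\operatorname{sgn}(R_-)$, where $\operatorname{sgn}(0)$ means $-1$ on $P$ and $+1$ off $P$.

Apply the Meyer–Tanaka formula to $R$ and to $-R$. It shows that $|R|-\int\operatorname{sgn}(R_-)\,dR$ is nondecreasing under either fixed convention for $\operatorname{sgn}(0)$. Using one convention on $P$ and the other off $P$, we get $\int_0^T\gamma\,dR\le|R_T|$.

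Since $K$ is continuous, the minimality conditions give $R_-\le0$ $dK^+$-a.e. and $R_-\ge0$ $dK^-$-a.e. Thus $-\int_0^T\gamma\,dK=\kappa$. It remains to substitute $dR=-g\,dt-dK+dM^Y-dS$. $\square$

A *factor process* is a semimartingale $X=X_0+M+A$, where $M$ is a square integrable martingale, $A$ is adapted with square integrable total variation $|A|_T$, $M_0=A_0=0$, and $X_0$ is square integrable. From now on, the barriers are

$$L_t=\ell(t,X_t),\qquad U_t=h(t,X_t)\tag{8}$$

for a continuous pair of payoffs. The next result is proved in Appendix A.

THEOREM 4.2. *Assume* (DC)*. Let $X$ be a factor process with values in an open convex set on which $F$ and $G$ are $\Lambda$-Lipschitz in $x$ and bounded by $\Lambda(1+|x|)$. Suppose that*

$$1+\mathbb E\big[\xi^2+|X_0|^2+|M_T|^2+|A|_T^2\big]+\|g(0,0,0)\|^2_{\mathcal H^2}\le\Phi .$$

*Then the Mokobodski condition holds, and any solution of $(\mathcal E)$ satisfies*

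$$\|Y\|^2_{\mathcal S^2}+\|Z\|^2_{\mathcal H^2}+\|V\|^2_{\mathcal H^2_\mu}+\mathbb E\kappa^2\le c\,\Phi.\tag{9}$$

*Consider a second such problem on the same basis, marked by primes, with the same $\Lambda$ and $\Phi$. Its payoffs and factor process may be different. Writing $\delta$ for differences, we have*

$$\begin{aligned}&\|\delta Y\|^2_{\mathcal S^2}+\|\delta Z\|^2_{\mathcal H^2}+\|\delta V\|^2_{\mathcal H^2_\mu}+\|\delta K\|^2_{\mathcal S^2}\\&\qquad\le c\Big(\mathbb E|\delta\xi|^2+\|(g-g')(Y,Z,V)\|^2_{\mathcal H^2}+\sqrt\Phi\,\big(\|\delta L\|_{\mathcal S^2}+\|\delta U\|_{\mathcal S^2}\big)\Big).\end{aligned}\tag{10}$$

*The constant $c$ depends only on $\Lambda$ and $T$.*

**5. Existence and uniqueness results.**

5.1. *Well-posedness in all models.* Mere solvability, for one driver and in Brownian models, already forces uniform estimates for all drivers and in all models with jumps.

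THEOREM 5.1. *For a continuous pair of payoffs and the barriers* (8)*, the following are equivalent:*

(i) *condition* (DC) *holds;*

(ii) *on every basis with the representation property, for every bounded quasi-left-continuous factor process $X$ and all $(g,\xi)$ as in Section* 2.1*, equation $(\mathcal E)$ has a unique solution, and* (9)–(10) *hold with a constant depending only on $\ell$, $h$, $T$, the Lipschitz constant of the drivers and the bound on the factor processes;*

(iii) *for every bounded martingale $X$ in the filtration of a real Brownian motion, equation $(\mathcal E)$ with $g=0$ and $\xi=L_T$ has a solution.*

PROOF. Under (i), Theorem 4.2 applies on any ball containing the values of $X$. The barriers are bounded and quasi-left-continuous, so Proposition 2.2 gives (ii). Clearly (ii) implies (iii). Under (iii), the semimartingale $S=Y$ satisfies (1), and Theorem 3.1 gives (i). $\square$

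Boundedness of $X$ can be dropped in (ii) when $F,G$ are Lipschitz in $x$ on $\mathbb R^d$, uniformly in $t$, and $\ell,h$ have linear growth.

5.2. *The best universal bound.* The martingale of Section 3.3 need not be Markovian. We do not claim that (DC) is necessary for solvability within a given class of Markovian models. It is, however, necessary for uniform *estimates*, even in the simplest such class.

Let the pair be continuous and autonomous. Let $X$ be a continuous-time Markov chain with finitely many states and a deterministic initial state. Take the filtration generated by $X$ and an independent Brownian motion, and let $\mu$ count the jumps of $X$ according to their destination. This basis has the representation property, and $\ell(X)$ has square integrable variation. So $(\mathcal E)$ has a solution for $g=0$ and $\xi=L_T$. Let $\kappa^*(O)$ be the supremum of $\mathbb E\kappa$ over all such chains which are $O$-valued martingales.

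PROPOSITION 5.2. *If $|\ell|,|h|\le m$ on the ball $O$ and $\Gamma=\Gamma((0,T),O)$, then*

$$2\Gamma-6m\le\kappa^*(O)\le2\Gamma+2m .$$

*In particular, $\kappa^*(O)<\infty$ for every ball $O$ if and only if* (DC) *holds.*

PROOF. Suppose that $\Gamma<\infty$. With the notation of Lemma 3.5, the processes $J^i(0,X)$ are supermartingales with values in $[0,\Gamma]$. Their compensators therefore have mean at most $\Gamma$. Taking expectations in (7) with $S=(J^1-J^0)(0,X)$ gives the upper bound.

For the lower bound, take a scheme in $(0,T)\times O$ and view its atoms as the nodes of a tree. By adding coin tosses, we may assume that every nonterminal node has at least two children. The states of different nodes are then different linear functions of the terminal states. A small generic perturbation of the terminal states makes them all distinct, and changes $\mathbb E\Pi$ arbitrarily little.

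Let $X$ jump at rate $\lambda$ from the state of each nonterminal node to those of its children, with the given conditional probabilities. This is a Markov chain and a martingale. Carry out the trades at those jump times which occur before $T$, and call the resulting gain $\Pi^\lambda$. Since $dY=-dK+dM^Y$ and the positions lie in $\{0,1\}$, inequality (4) gives $\mathbb E\Pi^\lambda\le2m+\mathbb EK_T^-$. Also $|\mathbb EK_T|=|Y_0-\mathbb E\xi|\le2m$. Hence

$$\mathbb E\kappa=2\mathbb EK_T^-+\mathbb EK_T\ge2\mathbb E\Pi^\lambda-6m .$$

Letting $\lambda\to\infty$ gives the lower bound. The last assertion follows from Lemma 3.5(ii) and Theorem 4.2. $\square$

REMARK 5.1. It is asked in [5], Section 5.2, whether every quasi-martingale in $\mathcal S^2$ has its Rao components in $\mathcal S^2$. An elementary example shows that it does not. Let $N\ge1$ be an $\mathcal F_{T/2}$-measurable integer with $\mathbb EN<\infty=\mathbb EN^2$, and put

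$$S_t=\sin^2\big(2\pi N(t-T/2)^+/T\big).$$

This bounded process has variation $2N$, so it is a quasi-martingale. Suppose that $S=S^1-S^2$ with nonnegative supermartingales $S^1,S^2$. The $N$ descents of $S$ from $1$ to $0$ begin and end at $\mathcal F_{T/2}$-measurable stopping times. Optional sampling over these descents gives $S^1_{T/2}\ge N$, so $S^1\notin\mathcal S^2$.

**6. An application in finance.**

6.1. *Admissible payoffs.* The space $\mathcal C-\mathcal C$ contains every function $\phi$ of class $C^{1,2}$ on $[0,T]\times\mathbb R^d$. Indeed, $\phi+(1+t)\theta(|x|^2)\in\mathcal C$ for a suitable positive, increasing and convex $\theta$. This space is also a lattice, because

$$(F-G)\vee(F'-G')=(F+G')\vee(F'+G)-(G+G').$$

So (DC) holds as soon as one payoff is obtained from smooth functions by finitely many linear combinations, maxima and minima. This includes the payoffs $\phi\vee c$ of [5], Theorem 6.4, as well as caps, baskets, best-of and worst-of clauses.

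6.2. *Convex payoffs with time decay.* A barrier may itself be the quoted price of an option. Such a price is typically convex in the underlying and nonincreasing in time. One might expect these functions to be admissible too. They are not, even within the class of Itô processes with bounded coefficients.

THEOREM 6.1. *There exist a continuous function $f$ on $[0,T]\times\mathbb R$, convex and $1$-Lipschitz in $x$ and nonincreasing in $t$, and a martingale $X=\int\sigma\,dB$ with $|\sigma|\le1$, such that $f(t,X_t)$ is not a semimartingale.*

*Moreover, there is a continuous nonincreasing function $\varepsilon$, positive on $[0,T)$, such that no semimartingale satisfies* (1) *for $\ell=f$ and $h=f+\varepsilon(t)$. The corresponding R2BSDE has no solution, whatever the driver.*

The proof rests on the following lemma, proved in Appendix B. Subscripts denote partial derivatives, and $Q=(0,1)^2$.

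LEMMA 6.2. *For every $R>0$, there are real functions $\varphi,\psi\in C_c^\infty(Q)$ such that*

$$1+\varphi_{xx}>0,\quad1-\varphi_t>0,\quad1+\psi_{xx}>0,\quad1+\psi_t>0,\qquad\iint_Q\varphi_{xx}\psi_t\,dt\,dx\ge R .$$

PROOF OF THEOREM 6.1. By Brownian scaling, we may take $T=1$.

*Step 1: Large gains.* Take $\varphi,\psi$ from Lemma 6.2, extended by zero. Let $\Gamma=\Gamma((0,1),(-2,2))$ for the pair $\ell=h=\varphi$. We claim that $\Gamma\ge R/3$.

We may assume that $\Gamma<\infty$, and write $\varphi=F-G$ by Lemma 3.5(i). The slopes of $F(t,\cdot)$ on $[0,1]$ are at most $\Gamma$ in absolute value. So $F_{xx}$ and $F_t$ are nonnegative measures on $Q$, of masses at most $2\Gamma$ and $\Gamma$. Also $\varphi_{xx}\le F_{xx}$, and integration by parts gives $\langle F_{xx},\psi_t\rangle+\langle F_t,\psi_{xx}\rangle=0$. Therefore

$$R\le\iint_Q\varphi_{xx}(1+\psi_t)\le\int_Q(1+\psi_t)\,dF_{xx}+\int_Q(1+\psi_{xx})\,dF_t=F_{xx}(Q)+F_t(Q)\le3\Gamma .$$

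Let $c_j=2^{-j-6}$ for $j\ge1$. By the claim, we can choose $\varphi^j$ as in Lemma 6.2, and a scheme for it in $(0,1)\times(-2,2)$, with $x_0=0$ and

$$\mathbb E\Pi_j\ge2j/c_j^2 .$$

Here $x_0=0$ is arranged by a symmetric first step, as in Section 3.3, which only halves the mean gain. Since $\varphi^j$ vanishes at times $0$ and $1$, summation by parts shows that $\Pi_j$ is exactly the sum over $[0,1]$ of the positions times the increments of $\varphi^j$ along the scheme. Note also that $|\varphi^j|\le1$, because $\varphi^j_t<1$.

*Step 2: The function.* Let $I_j=[1-2^{1-j},1-2^{-j}]$. Let $n_j$ be large integers, chosen below, and put $r_j=c_j/n_j$. Let $\theta_j$ be the continuous function which is $0$ before $I_j$, affine on $I_j$, and $4n_j$ after $I_j$. Its integer values cut $I_j$ into $4n_j$ *cycles*.

Extend $\varphi^j$ periodically in time. Let $q$ be the function which vanishes on $\mathbb R_-$ and has $q''=\mathbb 1_{(0,1)}$. Define

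$$u(t,x)=\sum_jc_jr_j\,\varphi^j(\theta_j(t),x/r_j),\qquad f(t,x)=u(t,x)+\sum_jc_jr_j\big[q(x/r_j)-\theta_j(t)\big].$$

The $j$th contribution to $f$ is convex and $c_j$-Lipschitz in $x$, nonincreasing in $t$, and bounded by $c_j|x|+5c_j^2$. So $f$ has the required shape. Moreover, $f-u$ is a convex function of $x$ minus a continuous nondecreasing function of $t$. Hence $(f-u)(t,X_t)$ is a semimartingale for every semimartingale $X$.

*Step 3: The martingale.* Start from $X_0=0$. During $I_j$, the process performs $n_j$ *rounds*, each beginning at the start of a cycle with $X=0$.

- During that cycle, $X$ realizes the $j$th scheme by (E2), with states multiplied by $r_j$ and dates rescaled to the cycle. After completing each step, it rests until the date of that step.
- At the end of the cycle, $X$ moves with $\sigma=1$ until it returns to $0$. It then rests until the start of the next cycle.

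After $n_j$ rounds, $X$ rests until the end of $I_j$. We say that a *failure* occurs if a step is not complete at its date, or if the total time spent on returns during $I_j$ reaches $2^{-j}/4$. At the first failure, $X$ is frozen forever. In the absence of failure, the rounds use at most $3n_j$ cycles, so they fit into $I_j$. By construction $|\sigma|\le1$.

Each return starts within $2r_j$ of $0$. The total return time in $I_j$ is thus stochastically smaller than the Brownian hitting time of $2r_jn_j=2c_j$. So a failure of the second kind has probability at most

$$\mathbb P\big(|B_{2^{-j}/4}|\le2c_j\big)\le4c_j2^{j/2}.$$

These bounds sum to less than $1/6$.

Now fix $j$ and let $n_j\to\infty$. There are $O(n_j)$ splits in $I_j$. Each may be allotted a fixed multiple of $1/n_j$ units of time, and lasts no longer than a Brownian exit time from an interval of length $4c_j/n_j$. Such exit times have exponential tails on the scale $n_j^{-2}$. Hence, for large $n_j$, a failure of the first kind in $I_j$ has probability at most $2^{-j-3}$.

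*Step 4: Conclusion.* Hold the positions of the scheme during the first cycle of each round of $I_j$. Hold nothing at other times or after a failure. This defines an elementary integral $\mathcal I_j$ of $u(t,X_t)$ on a finite deterministic grid. In the absence of failure,

$$\mathcal I_j=c_jr_j\sum_{i=1}^{n_j}\Pi_j^{(i)}=\frac{c_j^2}{n_j}\sum_{i=1}^{n_j}\Pi_j^{(i)}.$$

Here the $\Pi_j^{(i)}$ are independent copies of $\Pi_j$, once the rounds not finished because of a failure are completed with auxiliary randomness. By the law of large numbers, for large $n_j$ the right-hand side is at least $j$ with probability at least $3/4$. Thus

$$\mathbb P(\mathcal I_j\ge j)\ge\tfrac34-\tfrac16-\tfrac18>\tfrac13\qquad\text{for all }j.$$

So $u(t,X_t)$ is not a semimartingale, and neither is $f(t,X_t)$.

Finally, take $\varepsilon$ smaller on $I_j$ than the reciprocal of the number of terms of $\mathcal I_j$. If a semimartingale $S$ satisfied (1), then the semimartingale $S_t-(f-u)(t,X_t)$ would have elementary integrals within $1$ of the $\mathcal I_j$. This is impossible. $\square$

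## APPENDIX A: PROOF OF THEOREM 4.2

Below, $c$ stands for constants depending only on $\Lambda$ and $T$.

**A.1. The Mokobodski condition.** In (2) we now have $|p|\le\Lambda$. So $F(t,X_t)+\Lambda|A|_t$ is a submartingale, and likewise with $G$. Put $\eta=|F(T,X_T)|+|G(T,X_T)|+\Lambda|A|_T$ and

$$S^1_t=\mathbb E[\eta|\mathcal F_t]-\Lambda|A|_t-G(t,X_t),\qquad S^2_t=\mathbb E[\eta|\mathcal F_t]-\Lambda|A|_t-F(t,X_t).$$

These are supermartingales with nonnegative terminal values, hence nonnegative. Doob's inequality gives $\|S^i\|^2_{\mathcal S^2}\le c\Phi$. The process $S=S^1-S^2=(F-G)(\cdot,X)$ lies between the barriers, including at $T$, by continuity of the payoffs.

By the $L^2$ estimate for the Doob–Meyer decomposition, $S=S_0+N+D$, where $N$ is a martingale, $D$ has finite variation, and

$$\|S\|^2_{\mathcal S^2}+\mathbb E[N_T^2+|D|_T^2]\le c\Phi.\tag{11}$$

**A.2. The bound estimate.** Let $S^*=\sup_t|S_t|$. The minimality conditions give $(Y-S)\,dK\le0$, whence $Y\,dK\le S^*(dK^++dK^-)$. Apply Itô's formula to $e^{\beta t}Y_t^2$ with $\beta$ large. The Lipschitz property of $g$ and the Burkholder inequality give, as usual,

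$$\mathcal N:=\|Y\|^2_{\mathcal S^2}+\|Z\|^2_{\mathcal H^2}+\|V\|^2_{\mathcal H^2_\mu}\le c\big(\Phi+\mathbb E[S^*\kappa]\big).$$

On the other hand, (7) and (11) give $\mathbb E\kappa^2\le c(\Phi+\mathcal N)$. Thus

$$\mathbb E\kappa^2\le c\Phi+c\,\mathbb E[S^*\kappa]\le c\Phi+\tfrac12\mathbb E\kappa^2 .$$

Since $\mathbb E\kappa^2<\infty$, estimate (9) follows.

**A.3. The error estimate.** We argue as in [5], Appendix A.2. The barrier constraints and minimality conditions give

$$\delta Y\,d(\delta K)\le|\delta L|\,(dK^++dK'^+)+|\delta U|\,(dK^-+dK'^-).$$

By (9), the expected integral of the right-hand side is at most $c\sqrt\Phi(\|\delta L\|_{\mathcal S^2}+\|\delta U\|_{\mathcal S^2})$. Itô's formula for $e^{\beta t}|\delta Y_t|^2$ then bounds the first three terms of (10). The bound on $\delta K$ follows by subtracting the two equations. $\square$

## APPENDIX B: PROOF OF LEMMA 6.2

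We superpose oscillations of increasing frequencies, as in the laminate constructions of [4]. Our oscillations are plane waves of the Schrödinger equation. The divergence comes from a discrete form of the fact that planar Brownian motion has infinite mean exit time from a quadrant [16].

**B.1. A martingale in the quadrant.** Let $W=\{z\in\mathbb C:\operatorname{Re}z>0,\ \operatorname{Im}z>0\}$ and

$$\varrho(z)=\frac{\operatorname{Re}z\,\operatorname{Im}z}{\operatorname{Re}z+\operatorname{Im}z}.$$

The function $\varrho$ is smooth and positive on $W$, and is strictly less than the distance to $\partial W$. With independent uniform angles $\vartheta_k$, define

$$z_0=1+i,\qquad z_{k+1}=z_k+\varrho(z_k)e^{i\vartheta_k}.$$

Then $z_k$ lies in the compact subset $W_k$ of $W$ given by $W_0=\{z_0\}$ and

$$W_{k+1}=\{z+\varrho(z)v:z\in W_k,\ |v|\le1\}.$$

Both $z_k$ and $z_k^2$ are martingales, so $\mathbb Ez_k^2=2i$.

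Suppose that $\mathbb E|z_k|^2$ were bounded. Then $z_k$ would converge almost surely and in $L^2$ to some $z_\infty$. Since $\varrho(z_k)=|z_{k+1}-z_k|\to0$, we would have $z_\infty\in\partial W$, so $z_\infty^2$ would be real. This contradicts $\mathbb Ez_\infty^2=2i$. As $\mathbb E\operatorname{Re}(z_k^2)=0$, we conclude that

$$\mathbb E(\operatorname{Re}z_k)^2=\tfrac12\mathbb E|z_k|^2\uparrow\infty.\tag{12}$$

**B.2. Realization by smooth functions.** For $w=\varphi+i\psi\in C_c^\infty(Q;\mathbb C)$, put

$$\alpha=z_0+w_{xx}=(1+\varphi_{xx})+i(1+\psi_{xx}),\qquad\beta=z_0-iw_t=(1+\psi_t)+i(1-\varphi_t).$$

The four pointwise inequalities of the lemma say that $\alpha$ and $\beta$ take values in $W$.

We claim that, for each $k$, there is a sequence of functions $w$ along which:

(a) $\sup_Q|\alpha-\beta|\to0$;

(b) $\sup_Q\operatorname{dist}(\alpha,W_k)\to0$;

(c) the law of $\alpha$ under Lebesgue measure on $Q$ converges weakly to the law of $z_k$.

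For $k=0$, take $w=0$. Assume the claim for $k$, and take $w$ far enough in the sequence that $\alpha$ has values in a compact subset of $W$. For $\chi\in C_c^\infty(Q;[0,1])$ and $\lambda>0$, set

$$w^\lambda=w-\lambda^{-2}\chi\varrho(\alpha)e_\lambda,\qquad e_\lambda(t,x)=e^{i(\lambda x-\lambda^2t)}.$$

As $\lambda\to\infty$ with $w$ and $\chi$ fixed, we have, uniformly on $Q$,

$$\alpha^\lambda=\alpha+\chi\varrho(\alpha)e_\lambda+O(\lambda^{-1}),\qquad\beta^\lambda=\beta+\chi\varrho(\alpha)e_\lambda+O(\lambda^{-2}).\tag{13}$$

Moreover, for every continuous function $v$ on $\mathbb C$,

$$\iint_Qv(\alpha^\lambda)\longrightarrow\iint_Q\frac1{2\pi}\int_0^{2\pi}v\big(\alpha+\chi\varrho(\alpha)e^{i\vartheta}\big)\,d\vartheta.\tag{14}$$

For polynomials in $z$ and $\bar z$, this follows from (13) and the Riemann–Lebesgue lemma. The general case follows by uniform approximation on compact sets.

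Let first $\lambda\to\infty$, then $\chi\uparrow1$, and finally let $w$ run through its sequence. By (13) and (14), a diagonal sequence satisfies (a)–(c) for $k+1$. This proves the claim.

For fixed $k$, properties (a) and (b) imply that $\alpha$ and $\beta$ eventually take values in $W$. Together with (c), they give

$$\iint_Q\varphi_{xx}\psi_t=\iint_Q\operatorname{Re}\alpha\,\operatorname{Re}\beta-1\longrightarrow\mathbb E(\operatorname{Re}z_k)^2-1 .$$

By (12), the limit exceeds $R$ for large $k$. $\square$
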